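\documentclass[letterpaper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Weyl}{\mathbb{W}^k}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\psil}{\Psi^{\ell}}
\newcommand{\psir}{\Psi^{r}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gin}{\gamma_{\mathrm{in}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\cyc}{cyc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
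\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the $q$-Boson Plancherel theorem]{A short proof of the Plancherel theorem for the $q$-Boson particle system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Plancherel isomorphism theorem of Borodin, Corwin, Petrov and Sasamoto for the $q$-Boson particle system, including the description of the Plancherel measure in terms of strings.

Each off-diagonal term of the Plancherel formula vanishes after a single one-dimensional integration. The dual Plancherel formula then follows by inspecting one leading monomial, so spectral orthogonality is no longer needed as an input. The strings are read off from the cycles in the permutation expansion of a Cauchy determinant.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

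This paper concerns the spectral theory of the $q$-Boson particle system of Sasamoto-Wadati \cite{SW}. This is the zero range process on $\Z$ in which a site holding $c$ particles sends one of them to its left neighbor at rate $1-q^c$. We fix $q\in(0,1)$ and the number of particles $k\geq1$. The system is dual to $q$-TASEP \cite{BCS}, so diagonalizing its generator yields moment formulas for $q$-TASEP with arbitrary initial data. The Bethe ansatz supplies eigenfunctions, and the main theorem of Borodin-Corwin-Petrov-Sasamoto \cite{BCPS} shows how to expand a function in them.

The proof in \cite{BCPS} has three substantial parts: a Plancherel formula, a dual Plancherel formula, and a residue expansion which identifies the Plancherel measure. We replace each of them by a short argument, and use no result of \cite{BCPS}. The only outside facts we need are Cauchy's integral formula, Cauchy's determinant, and the generating function of permutations by inversions.

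\subsection{Main results}

Let $\Weyl=\{\vec n\in\Z^k: n_1\geq\cdots\geq n_k\}$. If the clusters of equal entries of $\vec n\in\Weyl$ have sizes $c_1,\ldots,c_M$, put
\[
v(\vec n)=\prod_{i=1}^M (c_i)!_q,\qquad C_q(\vec n)=(-1)^kq^{-\frac{k(k-1)}2}v(\vec n),\qquad\text{where}\quad c!_q=\prod_{j=1}^c\frac{1-q^j}{1-q}.
\]
The left and right eigenfunctions of the forward generator are
\begin{align*}
\psil_{\vec z}(\vec n)&=\sum_{\sigma\in S_k}\prod_{1\leq B<A\leq k}\frac{z_{\sigma(A)}-qz_{\sigma(B)}}{z_{\sigma(A)}-z_{\sigma(B)}}\prod_{j=1}^k(1-z_{\sigma(j)})^{-n_j},\\
\psir_{\vec z}(\vec n)&=\frac1{C_q(\vec n)}\sum_{\sigma\in S_k}\prod_{1\leq B<A\leq k}\frac{z_{\sigma(A)}-q^{-1}z_{\sigma(B)}}{z_{\sigma(A)}-z_{\sigma(B)}}\prod_{j=1}^k(1-z_{\sigma(j)})^{n_j}.
\end{align*}
We take these formulas as definitions; the eigenvalue equations will not be needed.

\begin{definition}\label{maindef}
Write $\CW^k$ for the finitely supported functions $\Weyl\to\C$, and $\CC^k$ for the symmetric Laurent polynomials in $1-z_1,\ldots,1-z_k$.

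Contours $\gamma_1,\ldots,\gamma_k$ are \emph{nested} if each $\gamma_A$ surrounds $1$ and all $q\gamma_B$ with $B>A$. Fix nested contours for which $\gamma_k$ is a circle $|z-1|=r$ so small that $q\gamma_k$ lies outside it, that is, $q(1+r)<1-r$. The \emph{$q$-Boson transform} of $f\in\CW^k$ and the \emph{inverse transform} of $G\in\CC^k$ are
\begin{align}
(\F f)(\vec z)&=\sum_{\vec n\in\Weyl}f(\vec n)\psir_{\vec z}(\vec n),\notag\\
(\J G)(\vec n)&=\oint_{\gamma_1}\frac{dz_1}{2\pi\ii}\cdots\oint_{\gamma_k}\frac{dz_k}{2\pi\ii}\prod_{1\leq A<B\leq k}\frac{z_A-z_B}{z_A-qz_B}\prod_{j=1}^k(1-z_j)^{-n_j-1}\,G(\vec z).\label{Jdef}
\end{align}

For a partition $\lambda\vdash k$ with $L$ parts, $m_i(\lambda)$ of which equal $i$, set
\begin{gather*}
\vec w\circ\lambda=(w_1,qw_1,\ldots,q^{\lambda_1-1}w_1,\ \ldots,\ w_L,qw_L,\ldots,q^{\lambda_L-1}w_L),\\
d\mu_\lambda(\vec w)=\frac{(q-1)^kq^{-\frac{k^2}2}}{\prod_i m_i(\lambda)!}\det\left[\frac1{q^{\lambda_i}w_i-w_j}\right]_{i,j=1}^L\prod_{j=1}^Lw_j^{\lambda_j}q^{\frac{\lambda_j^2}2}\frac{dw_j}{2\pi\ii}.
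\end{gather*}
The geometric progressions making up $\vec w\circ\lambda$ are called \emph{strings}. With $(w;q)_c=\prod_{i=0}^{c-1}(1-q^iw)$, the bilinear pairings on $\CW^k$ and $\CC^k$ are
\begin{align*}
\langle f,g\rangle_{\CW}&=\sum_{\vec n\in\Weyl}f(\vec n)g(\vec n),\\
\langle F,G\rangle_{\CC}&=\sum_{\lambda\vdash k}\oint_{\gamma_k}\cdots\oint_{\gamma_k}d\mu_\lambda(\vec w)\,\frac{F(\vec w\circ\lambda)\,G(\vec w\circ\lambda)}{\prod_j(w_j;q)_{\lambda_j}}.
\end{align*}
Finally, define $\PP$ by $(\PP f)(\vec n)=(-1)^kv(\vec n)f(-n_k,\ldots,-n_1)$. This operator takes $\psir_{\vec z}$ to $\psil_{\vec z}$ (see Lemma \ref{eiglem}).
\end{definition}

The following is \cite[Theorems 1.4 and 3.11]{BCPS}.

\begin{theorem}[Theorems \ref{planch}, \ref{dual} and \ref{iso} below]\label{main}
The maps $\F:\CW^k\to\CC^k$ and $\J:\CC^k\to\CW^k$ are mutually inverse. For all $f,g\in\CW^k$ and $F,G\in\CC^k$,
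\begin{equation}\label{parseval}
\langle f,g\rangle_{\CW}=\langle\F\PP f,\F g\rangle_{\CC},\qquad\langle\PP^{-1}\J F,\J G\rangle_{\CW}=\langle F,G\rangle_{\CC}.
\end{equation}
\end{theorem}

\begin{remark}
In the arXiv text of \cite{BCPS}, $\PP$ is described both as the operator taking right eigenfunctions to left ones and by a formula with $(-1)^kC_q$ in place of our $(-1)^kv$. The two descriptions differ by a constant factor. The first is the one used in the proof there, and it is the correct one. For instance, if $k=1$ and $f$ is the indicator of $0$, then $\F f=-1$ and $\langle\F f,\F f\rangle_{\CC}=-1$. So \eqref{parseval} needs $\PP f=-f$, whereas the printed formula gives $f$.
\end{remark}

The proof rests on three observations.
\begin{enumerate}
\item A matrix entry of $\J\F$ is a sum of integrals indexed by permutations, and in each integrand the exponents of the $1-z_j$ weakly increase along inversions. Hence the first variable with a negative exponent, or the last one with a positive exponent, integrates to zero. This gives $\J\F=\mathrm{Id}$.
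\item The leading coefficient of $G$ is, up to sign, a value of $\J G$. So $\J$ is injective, which gives $\F\J=\mathrm{Id}$.
\item On one large circle, the Plancherel density is a Cauchy determinant. In each term of its permutation expansion a variable interacts only with its two neighbors in a cycle. Shrinking the circle cuts the cycles into arcs, and these arcs are the strings.
\end{enumerate}

\subsection{Motivations}

Each observation has a background in earlier work, which we now describe.

\subsubsection{Bethe ansatz transition probabilities}
In \cite{BCPS}, the identity $\J\F=\mathrm{Id}$ is proved by combining a reflection symmetry of $\J\F$ with an iterated contour shift, following Heckman-Opdam \cite{HO}. The same identity is the initial condition for the Bethe ansatz formula for transition probabilities, and in that form it has been verified one permutation at a time. Tracy-Widom \cite{TW} did this for the delta Bose gas, by induction on $k$. They noted that a variable which occurs on only one side of the inversions can have its contour moved freely in one direction. Korhonen-Lee \cite{KL} gave an inductive argument for $q$-Bosons, extended in \cite{WW}, and our evaluation of the diagonal terms is theirs. See also Venkateswaran \cite{V} for Hall-Littlewood polynomials.

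Closest to our Lemma \ref{key} is the argument of \cite[Section 3]{BCPS2} for the more general $q$-Hahn system (see also \cite[Section 7]{BP}). There one collects inequalities from all running maxima and minima of a permutation, and analyzes them with an arrow diagram and a decomposition into indecomposable blocks. We use the same two contour moves. The new point is that monotonicity of the exponents singles out the variable to move, so that neither an induction nor an analysis of the permutation is needed.

\subsubsection{Spectral orthogonality}
In \cite{BCPS}, the identity $\F\J=\mathrm{Id}$ is deduced from an orthogonality relation in the variables $\vec z$. That relation is proved in \cite[Section 6]{BCPS} by deforming the eigenfunctions to Hall-Littlewood polynomials, differentiating along the deformation, and applying the Cauchy-Littlewood identity. Later proofs use a commuting family of Markov operators \cite{BCPS2} or Cauchy identities coming from the Yang-Baxter equation \cite{B,BP}. We bypass this relation altogether. Leading monomial arguments are standard for Hall-Littlewood polynomials \cite[III.2]{M}, and we claim no novelty for the principle of passing from one composition to the other by linear algebra; compare the nonsymmetric Plancherel theory of Borodin-Wheeler \cite{BW}.

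\subsubsection{Expansions into strings}
The expansion of a nested integral into strings was verified by induction in \cite[Proposition 3.2.1]{BC}. The direct proof in \cite[Section 7.2]{BCPS}, inspired by \cite{HO}, must exclude residues which are not strings, bring the others to a canonical form, and evaluate a multiple residue. Prolhac-Spohn \cite{PS} carry out a related analysis for the delta Bose gas. Expanding the determinant before taking residues removes all three tasks. The determinantal form on a large contour appears in \cite{BC,BCS,BCPS}, and cycle expansions of Cauchy determinants have been used for other purposes, for example in \cite[Section 3.1]{KKMST}.

\subsection{Notation}\label{notation}

All contours are simple, closed and positively oriented. Since $q(1+r)<1-r$, we can fix radii with
\begin{equation}\label{radii}
q\rho<\rho_{\mathrm{in}}<1-r<1+r<\rho.
\end{equation}
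Let $\gamma$ and $\gin$ be the circles $|z|=\rho$ and $|z|=\rho_{\mathrm{in}}$, and write $\oint_{\gamma^k}$ for integration of $k$ variables over $\gamma$. Put $d\nu(z)=\frac{dz}{2\pi\ii(z-1)}$ and $d\nu(\vec z)=\prod_jd\nu(z_j)$. For a rational function $h$, Cauchy's formula reads
\begin{align}
\oint_\gamma h\,d\nu&=h(1)&&\text{if $h$ has no pole on or inside $\gamma$},\label{in}\\
\oint_\gamma h\,d\nu&=h(\infty)&&\text{if $h$ has no pole on or outside $\gamma$, nor at $\infty$}.\label{out}
\end{align}

For $\sigma\in S_k$, let $\sigma\vec z=(z_{\sigma(1)},\ldots,z_{\sigma(k)})$, let $\cyc(\sigma)$ be the number of cycles of $\sigma$, and let $\Inv(\sigma)=\{(A,B):A<B,\ \sigma(A)>\sigma(B)\}$. We will use the classical identities
\begin{equation}\label{classical}
\sum_{\sigma\in S_c}q^{|\Inv(\sigma)|}=c!_q,\qquad\det\left[\frac1{a_i-b_j}\right]=\frac{\prod_{i<j}(a_i-a_j)(b_j-b_i)}{\prod_{i,j}(a_i-b_j)}.
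\end{equation}
We write $\psil(\vec n)$ and $\psir(\vec n)$ for the eigenfunctions viewed as functions of $\vec z$, and set
\[
\omega(\vec z)=\prod_{A<B}\frac{z_A-z_B}{z_A-qz_B},\qquad\Delta(\vec z)=\prod_{A<B}(z_A-z_B).
\]

\subsection{Outline}

Section \ref{eigsec} records the elementary properties of the eigenfunctions. Section \ref{plansec} proves Theorem \ref{main} and deduces completeness and biorthogonality. The expansion into strings is proved in Section \ref{appendix} (Appendix), independently of the other sections. It is needed only for statements involving $\langle\cdot,\cdot\rangle_{\CC}$.

\section{Left and right eigenfunctions}\label{eigsec}

Since $\frac{a-q^{-1}b}{a-b}=q^{-1}\frac{b-qa}{b-a}$, the definition of $\psir$ can be rewritten as
\begin{equation}\label{psir}
\psir_{\vec z}(\vec n)=\frac{(-1)^k}{v(\vec n)}\sum_{\sigma\in S_k}\frac1{\omega(\sigma\vec z)}\prod_{j=1}^k(1-z_{\sigma(j)})^{n_j}.
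\end{equation}

\begin{lemma}\label{eiglem}
The functions $\psil(\vec n)$ and $\psir(\vec n)$ lie in $\CC^k$, so $\F$ maps $\CW^k$ to $\CC^k$. The operator $\PP$ is invertible, $\PP\psir_{\vec z}=\psil_{\vec z}$, and for $f\in\CW^k$,
\begin{equation}\label{FP}
\F\PP f=\sum_{\vec n\in\Weyl}f(\vec n)\psil(\vec n).
\end{equation}
\end{lemma}

\begin{proof}
Multiplied by $\Delta(\vec z)$, either eigenfunction becomes an antisymmetric Laurent polynomial in the $1-z_j$. Such a polynomial is divisible by the Vandermonde product of the $1-z_j$, which is $\pm\Delta(\vec z)$, and the quotient is symmetric.

The map $\vec n\mapsto(-n_k,\ldots,-n_1)$ is an involution of $\Weyl$ preserving $v$. Hence $\PP$ is invertible and $\langle\PP f,g\rangle_{\CW}=\langle f,\PP g\rangle_{\CW}$ for any function $g$. Applying $\PP$ to \eqref{psir} and replacing $\sigma(j)$ by $\sigma(k+1-j)$ gives the sum defining $\psil_{\vec z}$. Taking $g=\psir_{\vec z}$ now gives \eqref{FP}.
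\end{proof}

\section{Plancherel formulas}\label{plansec}

\subsection{The inverse transform}

We first put all variables on one circle.

\begin{lemma}\label{circle}
For $G\in\CC^k$, the integral \eqref{Jdef} is the same for all nested contours. In particular,
\begin{equation}\label{Jcircle}
(\J G)(\vec n)=(-1)^k\oint_{\gamma^k}\omega(\vec z)\prod_{j=1}^k(1-z_j)^{-n_j}\,G(\vec z)\,d\nu(\vec z).
\end{equation}
Moreover, $\J G\in\CW^k$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be any circle centered at $0$ which surrounds all the contours, and replace $\gamma_1,\ldots,\gamma_k$ by $\Gamma$, in this order. When $\gamma_j$ is moved, the poles $1$ and $qz_B$ ($B>j$) are inside $\gamma_j$, and the poles $z_A/q$ ($A<j$) are outside $\Gamma$. So the integral does not change. This proves the first claim, and \eqref{Jcircle} follows because $\gamma,\ldots,\gamma$ are nested.

Suppose that all exponents in $G$ lie in $[-N,N]$. If $n_1>N$, the $z_1$ integral in \eqref{Jcircle} vanishes by \eqref{out}. If $n_k<-N$, the $z_k$ integral vanishes by \eqref{in}. Only finitely many $\vec n\in\Weyl$ remain.
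\end{proof}

\begin{lemma}\label{pairing}
For $G\in\CC^k$ and $\vec n\in\Weyl$,
\begin{equation}\label{Jpair}
(\J G)(\vec n)=\oint_{\gamma^k}d\mu_{(1^k)}(\vec z)\,\frac{\psil_{\vec z}(\vec n)G(\vec z)}{\prod_j(1-z_j)}=\langle\psil(\vec n),G\rangle_{\CC}.
\end{equation}
\end{lemma}

\begin{proof}
Cauchy's determinant \eqref{classical} with $a_i=qz_i$ and $b_j=z_j$ gives
\begin{equation}\label{muone}
d\mu_{(1^k)}(\vec z)=\frac1{k!}\prod_{A\neq B}\frac{z_A-z_B}{z_A-qz_B}\prod_{j=1}^k\frac{dz_j}{2\pi\ii}.
\end{equation}
The product over $A\neq B$ is symmetric, and multiplying it by $\prod_{B<A}\frac{z_A-qz_B}{z_A-z_B}$ gives $\omega(\vec z)$. So the first equality comes from averaging the integrand of \eqref{Jcircle} over $S_k$. The second is Proposition \ref{strings} with $E=\psil(\vec n)G/\prod_j(1-z_j)$.
\end{proof}

\subsection{Main results}

The Plancherel formula reduces to the following computation.

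\begin{lemma}\label{key}
Let $I$ be a set of pairs $(A,B)$ with $1\leq A<B\leq k$, and let $\vec e\in\Z^k$ satisfy $e_A\leq e_B$ for all $(A,B)\in I$. Then
\begin{equation}\label{keyeq}
\oint_{\gamma^k}\prod_{(A,B)\in I}\frac{qz_A-z_B}{z_A-qz_B}\prod_{j=1}^k(1-z_j)^{e_j}\,d\nu(\vec z)=q^{|I|}\,\one_{\vec e=0}.
\end{equation}
\end{lemma}

\begin{proof}
As a function of $z_A$, the factor indexed by $(A,B)$ has its pole inside $\gamma$ and equals $q$ at $\infty$. As a function of $z_B$, it has its pole outside $\gamma$.

If some $e_j<0$, take the smallest such $j$. By the hypothesis, $I$ contains no pair $(A,j)$. So \eqref{out} applies to $z_j$ and gives $0$.

If some $e_j>0$, take the largest such $j$. By the hypothesis, $I$ contains no pair $(j,B)$. So \eqref{in} applies to $z_j$ and gives $0$.

If $\vec e=0$, apply \eqref{out} to $z_1,\ldots,z_k$ in turn. Each factor is replaced by $q$.
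\end{proof}

\begin{theorem}[Plancherel formula]\label{planch}
The composition $\J\F$ is the identity on $\CW^k$.
\end{theorem}

\begin{proof}
We must show that $\big(\J\psir(\vec m)\big)(\vec n)=\one_{\vec n=\vec m}$ for $\vec m,\vec n\in\Weyl$. Let $\sigma\in S_k$ and $\tau=\sigma^{-1}$, so that $z_j$ occupies position $\tau(j)$ in $\sigma\vec z$. In the ratio $\omega(\vec z)/\omega(\sigma\vec z)$, the pairs of variables which keep their order cancel, leaving
\[
\frac{\omega(\vec z)}{\omega(\sigma\vec z)}=\prod_{(A,B)\in\Inv(\tau)}\frac{qz_A-z_B}{z_A-qz_B}.
\]
By \eqref{psir} and \eqref{Jcircle}, $v(\vec m)\big(\J\psir(\vec m)\big)(\vec n)$ is therefore the sum over $\tau\in S_k$ of the integrals \eqref{keyeq} with
\[
I=\Inv(\tau),\qquad e_j=m_{\tau(j)}-n_j.
\]
If $(A,B)\in\Inv(\tau)$, then $m_{\tau(A)}\leq m_{\tau(B)}$ and $n_A\geq n_B$. Thus $e_A\leq e_B$, and Lemma \ref{key} applies.

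As $\vec m$ and $\vec n$ are both ordered, $\vec e=0$ exactly when $\vec n=\vec m$ and $\tau$ permutes indices within the clusters of $\vec m$. By \eqref{classical}, the sum of $q^{|\Inv(\tau)|}$ over these $\tau$ is $v(\vec m)$.
\end{proof}

\begin{theorem}[Dual Plancherel formula]\label{dual}
The composition $\F\J$ is the identity on $\CC^k$.
\end{theorem}

\begin{proof}
Theorem \ref{planch} gives $\J(\F\J G-G)=0$, so it is enough to show that $\J$ is injective.

Let $0\neq G\in\CC^k$, and let $a\prod_j(1-z_j)^{n_j}$ be its leading term in the lexicographic order on exponents. Since $G$ is symmetric, $\vec n\in\Weyl$. The Laurent polynomial $Q=G\prod_j(1-z_j)^{-n_j}$ has the constant $a$ as its leading term, so it contains no positive power of $1-z_1$. Hence \eqref{out} applies to $z_1$ in \eqref{Jcircle}. It turns $\omega(z_1,\ldots,z_k)$ into $\omega(z_2,\ldots,z_k)$ and deletes the terms of $Q$ which involve $1-z_1$. What is left of $Q$ still has leading term $a$. Repeating this for $z_2,\ldots,z_k$ gives $(\J G)(\vec n)=(-1)^ka\neq0$.
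\end{proof}

\begin{theorem}[Plancherel isomorphism]\label{iso}
The identities \eqref{parseval} hold.
\end{theorem}

\begin{proof}
By \eqref{FP} and \eqref{Jpair}, for $f\in\CW^k$ and $G\in\CC^k$,
\[
\langle\F\PP f,G\rangle_{\CC}=\sum_{\vec n\in\Weyl}f(\vec n)\langle\psil(\vec n),G\rangle_{\CC}=\langle f,\J G\rangle_{\CW}.
\]
For the first identity, take $G=\F g$ and use Theorem \ref{planch}. For the second, take $f=\PP^{-1}\J F$ and use Theorem \ref{dual}.
\end{proof}

\begin{remark}
The first equality in \eqref{Jpair} holds, with the same proof, for any contour $\gamma$ surrounding $1$ and $q\gamma$. The functions $\psil(\vec n)$ span $\CC^k$ by \eqref{FP} and Theorem \ref{dual}. Hence $\langle F,G\rangle_{\CC}=\oint_{\gamma^k}d\mu_{(1^k)}\,FG/\prod_j(1-z_j)$ for every such contour. This is the alternative form of the pairing given in \cite{BCPS}.
\end{remark}

\subsection{Completeness and biorthogonality}

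Theorem \ref{planch} and Lemma \ref{pairing} immediately give completeness of the Bethe ansatz and spatial orthogonality.

\begin{corollary}
For $f\in\CW^k$ and $\vec m,\vec n\in\Weyl$,
\[
f(\vec n)=\langle\psil(\vec n),\F f\rangle_{\CC},\qquad\langle\psil(\vec n),\psir(\vec m)\rangle_{\CC}=\one_{\vec n=\vec m}.
\]
\end{corollary}

Spectral orthogonality, which was an input in \cite{BCPS}, now follows for Laurent polynomial test functions. (A wider class of test functions is allowed in \cite[Proposition 3.14]{BCPS}. That extension is not part of Theorem \ref{main}, and we do not treat it.)

\begin{corollary}
Let $F,G$ be Laurent polynomials in the $1-z_j$, not necessarily symmetric. Put $D(\vec z)=(-1)^{\frac{k(k-1)}2}\prod_j(1-z_j)\prod_{A\neq B}(z_A-qz_B)$. Then, with all integrals taken against $\prod_j\frac{dz_j}{2\pi\ii}$,
\[
\sum_{\vec n\in\Weyl}\left(\oint_{\gamma^k}\psir(\vec n)\,\Delta F\right)\left(\oint_{\gamma^k}\psil(\vec n)\,\Delta G\right)=\oint_{\gamma^k}D(\vec z)F(\vec z)\sum_{\sigma\in S_k}\sgn(\sigma)G(\sigma\vec z).
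\]
\end{corollary}

\begin{proof}
The function $H=D\Delta^{-1}\sum_\sigma\sgn(\sigma)G(\sigma\vec z)$ lies in $\CC^k$. By \eqref{Jpair} and \eqref{muone},
\[
(\J H)(\vec n)=\frac1{k!}\oint_{\gamma^k}\frac{\Delta^2}{D}\,\psil(\vec n)H=\oint_{\gamma^k}\psil(\vec n)\,\Delta G.
\]
So the sum over $\vec n$ is finite and equals $\oint_{\gamma^k}\Delta F\cdot\F\J H$. By Theorem \ref{dual}, this is $\oint_{\gamma^k}\Delta FH$.
\end{proof}

\section{Appendix: Shrinking the large contour}\label{appendix}

\begin{proposition}\label{strings}
For every $E\in\CC^k$,
\[
\oint_{\gamma^k}d\mu_{(1^k)}(\vec z)\,E(\vec z)=\sum_{\lambda\vdash k}\oint_{\gamma_k}\cdots\oint_{\gamma_k}d\mu_\lambda(\vec w)\,E(\vec w\circ\lambda).
\]
\end{proposition}

\begin{proof}
Put $\Phi(\vec z)=(q-1)^kq^{-\frac{k(k-1)}2}z_1\cdots z_kE(\vec z)$. The entries of $\vec w\circ\lambda$ have product $\prod_jw_j^{\lambda_j}q^{\lambda_j(\lambda_j-1)/2}$. So, omitting the differentials and their factors $1/(2\pi\ii)$, the claim is
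\begin{equation}\label{goal}
\frac1{k!}\oint_{\gamma^k}\det\left[\frac1{qz_i-z_j}\right]\Phi(\vec z)=\sum_{\lambda\vdash k}\frac1{\prod_im_i(\lambda)!}\oint_{\gamma_k}\cdots\oint_{\gamma_k}\det\left[\frac1{q^{\lambda_i}w_i-w_j}\right]\Phi(\vec w\circ\lambda).
\end{equation}
Since $\sgn(\pi)=(-1)^{N-\cyc(\pi)}$ for $\pi\in S_N$, we can expand both determinants using
\begin{equation}\label{cycles}
\det\left[\frac1{a_i-b_j}\right]_{i,j=1}^N=\sum_{\pi\in S_N}(-1)^{\cyc(\pi)}\prod_{i=1}^N\frac1{b_{\pi(i)}-a_i}.
\end{equation}

\smallskip\noindent\textbf{Step 1: Splitting the contour.}
By \eqref{radii}, no difference $qz_i-z_j$ vanishes while all variables lie in the annulus $\rho_{\mathrm{in}}\leq|z|\leq\rho$. The only singularities there are at $z_j=1$, so we may replace $\gamma$ by $\gamma_k+\gin$ in every variable. The integrand is symmetric, so the left side of \eqref{goal} equals
\begin{equation}\label{split}
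\sum_{L=0}^k\frac1{L!\,(k-L)!}\sum_{\pi\in S_k}(-1)^{\cyc(\pi)}\oint\cdots\oint\frac{\Phi(\vec z)}{\prod_{i=1}^k(z_{\pi(i)}-qz_i)},
\end{equation}
where $z_1,\ldots,z_L$ run over $\gamma_k$ and $z_{L+1},\ldots,z_k$ run over $\gin$.

\smallskip\noindent\textbf{Step 2: Integrating along an arc.}
Fix $L$ and $\pi$. Let $i,\pi(i),\ldots,\pi^{p-1}(i)$ be distinct indices such that the variables $u_s=z_{\pi^s(i)}$, $1\leq s<p$, run over $\gin$. Apart from $\Phi$, these variables enter only through
\begin{equation}\label{chain}
\frac1{(u_1-qz_i)(u_2-qu_1)\cdots(z_{\pi^p(i)}-qu_{p-1})}.
\end{equation}
Integrate $u_1,\ldots,u_{p-1}$ in this order. By \eqref{radii}, the only pole inside $\gin$ at step $s$ is the simple pole $u_s=q^sz_i$. The effect is to substitute $u_s=q^sz_i$ in $\Phi$ and to replace \eqref{chain} by $1/(z_{\pi^p(i)}-q^pz_i)$.

Suppose $\pi$ has a cycle of length $p$ contained in $\{L+1,\ldots,k\}$, and apply this to an index $i$ of that cycle. The remaining denominator is $(1-q^p)z_i$, which is canceled by the factor $z_i$ of $\Phi$. The integrand is then holomorphic for $z_i$ inside $\gin$, so this $\pi$ contributes $0$. In particular, the term $L=0$ vanishes.

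\smallskip\noindent\textbf{Step 3: Counting.}
Now let every cycle of $\pi$ meet $\{1,\ldots,L\}$. For $i\leq L$, let $\lambda_i\geq1$ be minimal with $\pi^{\lambda_i}(i)\leq L$, and put $\bar\pi(i)=\pi^{\lambda_i}(i)$. Then $\lambda_1+\cdots+\lambda_L=k$, and $\bar\pi\in S_L$ is obtained by erasing $L+1,\ldots,k$ from the cycles of $\pi$. Hence $\cyc(\bar\pi)=\cyc(\pi)$. Rename $z_1,\ldots,z_L$ as $w_1,\ldots,w_L$. By Step 2 and the symmetry of $\Phi$, the term of $\pi$ in \eqref{split} is
\begin{equation}\label{term}
(-1)^{\cyc(\bar\pi)}\oint_{\gamma_k}\cdots\oint_{\gamma_k}\frac{\Phi(\vec w\circ\lambda)}{\prod_{i=1}^L(w_{\bar\pi(i)}-q^{\lambda_i}w_i)},
\end{equation}
where $\vec w\circ\lambda$ is defined for the composition $\lambda$ just as for a partition.

To recover $\pi$ from $\bar\pi$ and $\lambda$, one opens $\lambda_i-1$ slots after each $i$ in the cycles of $\bar\pi$ and fills them with $L+1,\ldots,k$. There are $(k-L)!$ ways to do so, which cancels the factor $1/(k-L)!$ in \eqref{split}. By \eqref{cycles}, the sum of \eqref{term} over $\bar\pi\in S_L$ is the integral on the right side of \eqref{goal}. That integral does not depend on the order of the parts of $\lambda$, and a partition with $L$ parts has $L!/\prod_im_i(\lambda)!$ orderings. This gives \eqref{goal}.
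\end{proof}

\begin{thebibliography}{99}

\bibitem{B}
A.~Borodin.
\newblock On a family of symmetric rational functions.
\newblock {\it Adv. Math.}, {\bf 306}:973--1018, 2017. arXiv:1410.0976.

\bibitem{BC}
A.~Borodin, I.~Corwin.
\newblock Macdonald processes.
\newblock {\it Probab. Theory Related Fields}, {\bf 158}:225--400, 2014. arXiv:1111.4408.

\bibitem{BCPS}
A.~Borodin, I.~Corwin, L.~Petrov, T.~Sasamoto.
\newblock Spectral theory for the $q$-Boson particle system.
\newblock {\it Compos. Math.}, {\bf 151}:1--67, 2015. arXiv:1308.3475.

\bibitem{BCPS2}
A.~Borodin, I.~Corwin, L.~Petrov, T.~Sasamoto.
\newblock Spectral theory for interacting particle systems solvable by coordinate Bethe ansatz.
\newblock {\it Commun. Math. Phys.}, {\bf 339}:1167--1245, 2015. arXiv:1407.8534.

\bibitem{BCS}
A.~Borodin, I.~Corwin, T.~Sasamoto.
\newblock From duality to determinants for $q$-TASEP and ASEP.
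\newblock {\it Ann. Probab.}, {\bf 42}:2314--2382, 2014. arXiv:1207.5035.

\bibitem{BP}
A.~Borodin, L.~Petrov.
\newblock Higher spin six vertex model and symmetric rational functions.
\newblock {\it Selecta Math.}, {\bf 24}:751--874, 2018. arXiv:1601.05770.

\bibitem{BW}
A.~Borodin, M.~Wheeler.
\newblock Coloured stochastic vertex models and their spectral theory.
\newblock arXiv:1808.01866.

\bibitem{HO}
G.~J.~Heckman, E.~M.~Opdam.
\newblock Yang's system of particles and Hecke algebras.
\newblock {\it Ann. Math.}, {\bf 145}:139--173, 1997.

\bibitem{KKMST}
N.~Kitanine, K.~K.~Kozlowski, J.~M.~Maillet, N.~A.~Slavnov, V.~Terras.
\newblock Algebraic Bethe ansatz approach to the asymptotic behavior of correlation functions.
\newblock {\it J. Stat. Mech.}, P04003, 2009. arXiv:0808.0227.

\bibitem{KL}
M.~Korhonen, E.~Lee.
\newblock The transition probability and the probability for the left-most particle's position of the $q$-TAZRP.
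\newblock {\it J. Math. Phys.}, {\bf 55}:013301, 2014. arXiv:1308.4769.

\bibitem{M}
I.~G.~Macdonald.
\newblock {\it Symmetric Functions and Hall Polynomials.}
\newblock 2nd ed., Oxford University Press, 1995.

\bibitem{PS}
S.~Prolhac, H.~Spohn.
\newblock The propagator of the attractive delta-Bose gas in one dimension.
\newblock {\it J. Math. Phys.}, {\bf 52}:122106, 2011. arXiv:1109.3404.

\bibitem{SW}
T.~Sasamoto, M.~Wadati.
\newblock Exact results for one-dimensional totally asymmetric diffusion models.
\newblock {\it J. Phys. A}, {\bf 31}:6057--6071, 1998.

\bibitem{TW}
C.~A.~Tracy, H.~Widom.
\newblock The dynamics of the one-dimensional delta-function Bose gas.
\newblock {\it J. Phys. A}, {\bf 41}:485204, 2008. arXiv:0808.2491.

\bibitem{V}
V.~Venkateswaran.
\newblock Vanishing integrals for Hall-Littlewood polynomials.
\newblock {\it Transform. Groups}, {\bf 17}:259--302, 2012. arXiv:1011.4734.

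\bibitem{WW}
D.~Wang, D.~Waugh.
\newblock The transition probability of the $q$-TAZRP ($q$-Bosons) with inhomogeneous jump rates.
\newblock {\it SIGMA}, {\bf 12}:037, 2016. arXiv:1512.01612.

\end{thebibliography}
\end{document}
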